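\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Volume-law nonequilibrium thermal entanglement in Markovian and Post-Markovian spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An XX chain of arbitrary length between two bosonic baths is solved in the Markovian and Post-Markovian cases, and the entanglement of its blocks is determined. For a uniform chain with a finite defect in its bulk we prove a dichotomy. If the temperatures differ and the chain is not mirror symmetric, the steady-state entanglement cost and logarithmic negativity obey a volume law across every cut, however hot the baths are. In all other cases they are bounded. The volume law is reached from any initial state in a time of the order of the length plus the memory time. For two spins with identical leads we obtain the negativity up to a bounded term and show that end blocks of fixed size stay entangled at any distance.
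\end{abstract}
\maketitle

\section{Introduction}

Thermal equilibrium leaves little room for entanglement. Gibbs states of local spin Hamiltonians are separable above a size-independent temperature~\cite{blmt}. In a chain at any positive temperature, entanglement is bounded across a cut~\cite{bcp} and vanishes beyond a finite distance~\cite{scalet}. The simplest solvable model out of equilibrium consists of two spins between two baths~\cite{qui,spb}. Sinayskiy and Petruccione~\cite{sp} gave its Markovian and Post-Markovian dynamics. They observed that a temperature difference favours entanglement when the spin energies differ, but not when they coincide. The model was later solved for three spins~\cite{pumulo}, and its steady state was found for uniform~\cite{bfm} and inhomogeneous~\cite{bbfv} chains of any length. The entanglement studied in these works is that of pairs of spins, which disappears when both baths are hot.

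Here we show that, for blocks of a long chain, the observation of Ref.~\cite{sp} becomes a sharp alternative between a volume law and an area law, valid at all temperatures.

Extensive entanglement out of equilibrium has been found in driven free-fermion systems~\cite{gh,fg1}. The closest work is that of Fraenkel and Goldstein~\cite{fg2}, who computed a volume law for the fermionic negativity at finite temperatures. They treat the scattering states of an infinite chain, where any partly reflecting impurity produces the effect. Our chain is finite, its modes are standing waves coupled to both baths, and reflection alone is not enough. We also bound the entanglement cost of the spins and follow the dynamics.

Section II defines the model. Section III contains the Markovian solution and the theorems on the steady state. Memory is added in Sec.~IV, and Sec.~V discusses the consequences.

\section{Model}

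We set $k_B=\hbar=1$ and take $N$ spins with
\[
H_S=\sum_{j=1}^N\frac{\epsilon_j}{2}\sigma_j^z+\sum_{j=1}^{N-1}K_j(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+),\qquad K_j>0 .
\]
The chain is \emph{mirror symmetric} if $\epsilon_{N+1-j}=\epsilon_j$ and $K_{N-j}=K_j$. Spins $1$ and $N$ exchange excitations with oscillator baths at temperatures $T_1,T_2\in[0,\infty)$.

In terms of the Jordan--Wigner fermions $a_j=\prod_{j'<j}(-\sigma^z_{j'})\sigma_j^-$, we have $H_S=\sum h_{jj'}a_j^\dagger a_{j'}$ up to a constant. The matrix $h$ is tridiagonal, with entries $\epsilon_j$ and $K_j$. We assume that its spectrum lies in a fixed interval $[\omega_-,\omega_+]$ with $\omega_->0$. Its eigenvalues $\omega_k$ are simple, and its real normalized eigenvectors $u_k$ do not vanish at the ends. Put $\eta_k=\sum_ju_k(j)a_j$ and $P=\prod_j(-\sigma_j^z)$. Since $\sigma_1^-=a_1$ and $\sigma_N^-=Pa_N$, the transition operators are
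\[
V_{1,k}=u_k(1)\eta_k,\qquad V_{2,k}=u_k(N)P\eta_k .
\]
The Born--Markov equation in the secular approximation reads
\begin{equation}\label{me}
\frac{d\rho}{dt}=\mathcal L\rho=-i[H_S,\rho]+\sum_{\mu=1}^2\sum_k\gamma_\mu\Big\{\big(n_\mu(\omega_k)+1\big)\mathcal D[V_{\mu,k}]+n_\mu(\omega_k)\mathcal D[V_{\mu,k}^\dagger]\Big\}\rho ,
\end{equation}
where $\mathcal D[V]\rho=2V\rho V^\dagger-\{V^\dagger V,\rho\}$, $\gamma_\mu>0$ and $n_\mu(\omega)=(e^{\omega/T_\mu}-1)^{-1}$. For $N=2$ this is the model of Ref.~\cite{sp}.

For two blocks of spins $A$ and $B$ we use the logarithmic negativity $E_{LN}=\ln\|\rho_{AB}^{T_B}\|_1$~\cite{vw} and the entanglement cost $E_C$~\cite{hht}, in nats. The symbol $E$ stands for either. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Positive constants $c,C$ may change from line to line. They never depend on the length of the chain or of the blocks.

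\section{Exact solution in the Markovian case}

\subsection{Dynamics}

Define the rates
\[
\Gamma^\downarrow_{1,k}=2\gamma_1u_k(1)^2\big(n_1(\omega_k)+1\big),\qquad \Gamma^\uparrow_{1,k}=2\gamma_1u_k(1)^2n_1(\omega_k),
\]
and likewise for bath 2 with $u_k(N)$. Let $\Gamma_k^\downarrow,\Gamma_k^\uparrow$ be their sums over the baths, and $\Gamma_k=\Gamma_k^\downarrow+\Gamma_k^\uparrow$. With $q_k=u_k(N)/u_k(1)$, put
\begin{equation}\label{F}
f_k=\frac{\Gamma_k^\uparrow}{\Gamma_k}=F(\omega_k,q_k^2),\qquad
F(\omega,r)=\frac{\gamma_1n_1+r\gamma_2n_2}{\gamma_1(2n_1+1)+r\gamma_2(2n_2+1)} .
\end{equation}
Note that
\begin{equation}\label{dF}
\partial_rF=\frac{\gamma_1\gamma_2(n_2-n_1)}{[\gamma_1(2n_1+1)+r\gamma_2(2n_2+1)]^2}.
\end{equation}

As usual for quadratic chains~\cite{pz}, even and odd operators evolve separately. Let $\nu_k=\eta_k^\dagger\eta_k$ and consider the basis $Q=Q_1\cdots Q_N$ with $Q_k\in\{1,\nu_k-f_k,\eta_k,\eta_k^\dagger\}$. The terms of $\mathcal L^\dagger$ with index $k$ change only the factor $Q_k$, and their jump parts vanish if $Q_k$ is $\eta_k$ or $\eta_k^\dagger$. For even $Q$ the operator $P$ drops out, and
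\begin{equation}\label{sol}
\langle Q\rangle_t=e^{\lambda_Qt}\langle Q\rangle_0,\qquad\lambda_Q=\sum_k\lambda_k,
\end{equation}
where $\lambda_k=0,\,-\Gamma_k,\,-i\omega_k-\Gamma_k/2,\,i\omega_k-\Gamma_k/2$ for the four choices of $Q_k$.

For odd $Q$ the factors $\eta_k,\eta_k^\dagger$ evolve in the same way, but the jump terms of bath 1 change sign. For every other mode the pair $(\nu_k,1-\nu_k)$ therefore evolves with the matrix
\[
\begin{pmatrix}-\Gamma_k^\downarrow&\Gamma^\uparrow_{2,k}-\Gamma^\uparrow_{1,k}\\ \Gamma^\downarrow_{2,k}-\Gamma^\downarrow_{1,k}&-\Gamma_k^\uparrow\end{pmatrix},
\]
which has negative trace and nonnegative determinant. An odd $Q$ contains at least one factor $\eta_k$ or $\eta_k^\dagger$, so it decays.

This solves Eq.~(\ref{me}) for every initial state. The limit is the Gaussian state found in Refs.~\cite{bfm,bbfv},
\[
\rho_\infty=\prod_k\big[f_k\nu_k+(1-f_k)(1-\nu_k)\big].
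\]
The correlation matrix $G_{jj'}=\langle a_{j'}^\dagger a_j\rangle$ is
\begin{equation}\label{Gt}
G(t)=G_\infty+e^{-\Lambda t}\big(G(0)-G_\infty\big)e^{-\Lambda^\dagger t},\qquad
G_\infty=\sum_kf_ku_ku_k^T,\qquad\Lambda=\sum_k\Big(i\omega_k+\frac{\Gamma_k}{2}\Big)u_ku_k^T .
\end{equation}

\subsection{Two auxiliary estimates}

Let $\phi$ be smooth on $[\omega_-,\omega_+]$, and let $h,h'$ be Hermitian with spectra in this interval. Then
\begin{equation}\label{smooth}
\|\phi(h)-\phi(h')\|_1\le C_\phi\|h-h'\|_1 .
\end{equation}
To see this, extend $\phi$ smoothly with compact support, write it as a Fourier integral, and use $\|e^{ith}-e^{ith'}\|_1\le|t|\,\|h-h'\|_1$.

The second estimate converts correlations into entanglement. A bound of similar form on the entropy of a block appears in Ref.~\cite{mei}. Our proof combines the transposition of Majorana products~\cite{ez} with a bound of Rains type~\cite{rains}.

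\begin{lemma}\label{lem}
For any state of the chain and any two disjoint intervals $A,B$,
\[
E\ge2\|G_{AB}\|_2^2-\ln2,
\]
where $G_{AB}$ is the block of $G$ with rows in $A$ and columns in $B$.
\end{lemma}

\noindent\textit{Proof.}
Let $s_m$ be the singular values of $G_{AB}$. There are orthonormal modes $d_m$ in $A$ and $d'_m$ in $B$ with $\langle d_m^\dagger d'_m\rangle=s_m$. Splitting them into Majorana operators $x_r$ of $A$ and $y_r$ of $B$, we write
\[
Z=\sum_m2s_m(d_m^\dagger d'_m+{\rm h.c.})=\sum_r\tau_r\,ix_ry_r ,
\]
where each $s_m$ occurs twice among the $\tau_r$. Put $W=\cosh Z$. Since $\ln W\ge Z-\ln2$, we have $\langle\ln W\rangle\ge4\sum s_m^2-\ln2$.

The $ix_ry_r$ commute and square to one, so $W$ is the sum of the terms of even order in $\prod_r(\cosh\tau_r+ix_ry_r\sinh\tau_r)$. In these terms the Jordan--Wigner strings cancel. Explicitly, for $|S|$ even,
\[
\prod_{r\in S}ix_ry_r=\prod_{r\in S}\hat x_r\otimes\hat y_r ,
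\]
where $\hat x_r,\hat y_r$ are the Majorana operators with strings starting at the first site of their own interval. Thus $W$ acts on the spins of $A$ and $B$ only. Transposition reverses the order of the $\hat y_r$, which gives the sign $i^{|S|}$. The operators $X_r=\hat x_r\otimes\hat y_r^T$ are commuting Hermitian involutions, so
\[
W^{T_B}=\frac12\prod_r(\cosh\tau_r+iX_r\sinh\tau_r)+{\rm h.c.},\qquad
\|W^{T_B}\|\le\prod_m\cosh2s_m\le e^{2\sum s_m^2}.
\]
Hence $b:=\langle\ln W\rangle-\ln\|W^{T_B}\|\ge2\sum s_m^2-\ln2$.

Jensen's inequality and $\langle W\rangle\le\|\rho_{AB}^{T_B}\|_1\|W^{T_B}\|$ give $E_{LN}\ge b$. For a separable state $\sigma$ of $n$ copies, the variational inequality for the relative entropy gives
\[
S(\rho_{AB}^{\otimes n}\|\sigma)\ge n\langle\ln W\rangle-\ln\tr(\sigma W^{\otimes n})\ge nb .
\]
The entanglement of formation is at least the relative entropy of entanglement~\cite{vp}, and $E_C$ is its regularization~\cite{hht}. So $E_C\ge b$. \hfill$\square$

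\subsection{Steady-state entanglement}

A \emph{defect} is a fixed finite block of spins with arbitrary energies and internal couplings. We place it between leads of $M_1$ and $M_2$ spins. All other energies equal $\epsilon$ and all other couplings equal $J$. Let $A$ be the first $\ell$ spins and $B$ the rest, and put $\ell_*=\min(\ell,N-\ell)$.

\begin{theorem}\label{main}
Fix the defect, $\epsilon$, $J$, the baths and $\delta>0$. There are $c,C>0$ such that the following holds in $\rho_\infty$ for all $M_1,M_2\ge\delta N$ and all $\ell$.

(i) If $T_1\ne T_2$ and the chain is not mirror symmetric, then $c\,\ell_*-C\le E\le\ell_*\ln2$.

(ii) Otherwise $E\le C$.
\end{theorem}

\noindent\textit{Proof of (i).}
The upper bound is the dimension bound. For the lower bound we may assume that $N$ and $\ell_*$ are large.

\textit{Step 1: the asymmetry polynomial.}
Put $K_0=K_N=J$ and consider the recurrence
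\[
K_{j-1}\psi_{j-1}+\epsilon_j\psi_j+K_j\psi_{j+1}=\omega\psi_j,\qquad1\le j\le N .
\]
Let $\psi$ be the solution with $(\psi_0,\psi_1)=(0,1)$, and $\tilde\psi$ the one with $(\tilde\psi_{N+1},\tilde\psi_N)=(0,1)$. The polynomial $D(\omega)=\psi_N-\tilde\psi_1$ is a discrete analogue of the spectral asymmetry function of Ref.~\cite{bssw}. At an eigenvalue,
\begin{equation}\label{q}
q_k-q_k^{-1}=D(\omega_k).
\end{equation}
If $D\equiv0$, then $u_k(1)^2=u_k(N)^2$ for all $k$. A Jacobi matrix is determined by its spectral measure at the first site, so the chain would be mirror symmetric. Hence $D\not\equiv0$.

For $\omega=\epsilon+2J\cos p$ with $0<p<\pi$, every real solution has the form ${\rm Im}(z_1e^{ipj})/\sin p$ at site $j\le M_1+1$, and ${\rm Im}(z_2e^{ipj})/\sin p$ at site $N+1-j$ with $j\le M_2+1$. The defect imposes a real-linear relation
\[
z_2e^{ipM_2}=\alpha\,\bar z_1e^{-ipM_1}+\beta\,z_1e^{ipM_1},
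\]
where $\alpha(p),\beta(p)$ are analytic and independent of $M_1,M_2$. The conserved Wronskian of two solutions gives ${\rm Im}(z_1\bar z_1')=-{\rm Im}(z_2\bar z_2')$, that is, $|\alpha|^2-|\beta|^2=1$.

Put $d=M_1-M_2$. For $\psi$ we have $z_1=1$ and
\[
z_2=w(p):=\alpha e^{-ip(M_1+M_2)}+\beta e^{ipd}.
\]
For $\tilde\psi$ we have $z_2=1$ and, by inversion, $z_1=\alpha e^{-ip(M_1+M_2)}-\bar\beta e^{-ipd}$. This differs from $w$ by a real number, so
\[
D(\epsilon+2J\cos p)=g(p):=2\,{\rm Re}\big(\beta(p)e^{ipd}\big).
\]
In particular $\beta\not\equiv0$. Let $I=[\pi/3,2\pi/3]$. By the Riemann--Lebesgue lemma, $\int_Ig^2\to2\int_I|\beta|^2>0$ as $|d|\to\infty$. For each of the finitely many remaining $d$ that occur, $g$ is analytic and not identically zero. Uniformly over the chains in (i), therefore,
\begin{equation}\label{gint}
\int_Ig^2\,dp\ge c .
\end{equation}

\textit{Step 2: level spacing.}
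The eigenvalue condition $\psi_{N+1}=0$ says that $w$ is real, and then $q_k=w$. On $I$ we have $c\le|w|\le C$. Write $w=|w|e^{-i\Theta}$. Differentiating and using $|\alpha|^2-|\beta|^2=1$, we find
\[
\Theta'(p)=M_2+M_1|w|^{-2}+O(1).
\]
So $\Theta$ increases, with $cN\le\Theta'\le CN$. Label the eigenvalues in $I$ by increasing $p_k$. From now on all mode sums run over these modes, whose number is at least $cN$. The signs of the $q_k$ alternate, and the gaps $\Delta_k=p_{k+1}-p_k$ are at most $\pi/(M_2+cN)$. Reflecting the chain gives the same bound with $M_1$, so
\begin{equation}\label{gap}
\max(M_1,M_2)\,\Delta_k\le\pi-c .
\end{equation}
Also $|\psi_j|\le C$ at every site, which gives
\begin{equation}\label{norm}
u_k(1)^2\ge c/N,\qquad u_k(N)^2\ge c/N .
\end{equation}

\textit{Step 3: neighbouring modes have different occupations.}
Put $\bar p_k=(p_k+p_{k+1})/2$ and $v_k=g(p_k)+g(p_{k+1})$. On an interval of length $O(1/N)$, the function $g$ is a sinusoid of frequency $d$ up to an error $O(1/N)$. Thus
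\[
v_k=2\cos(d\Delta_k/2)\,g(\bar p_k)+O(1/N),
\]
and the cosine is at least $c$ by Eq.~(\ref{gap}).

If the phase of a sinusoid advances by $\varphi\le\pi-c$ over an interval, its interior values are combinations of its two end values with coefficients $\sin\varphi'/\sin\varphi\le C$, where $0\le\varphi'\le\varphi$. (For $d=0$ the sinusoid is constant.) By Eq.~(\ref{gap}) this applies to each interval $[\bar p_k,\bar p_{k+1}]$. These intervals cover $I$ up to a length $O(1/N)$, so
\[
\int_Ig^2\,dp\le\frac CN\Big(1+\sum_kv_k^2\Big).
\]
With Eq.~(\ref{gint}) we obtain $\sum v_k^2\ge cN$.

By Eq.~(\ref{q}) and the alternation of signs,
\[
|v_k|=\Big|\big(|q_k|-|q_k|^{-1}\big)-\big(|q_{k+1}|-|q_{k+1}|^{-1}\big)\Big|\le C\,|q_k^2-q_{k+1}^2| .
\]
Since $T_1\ne T_2$, Eq.~(\ref{dF}) gives $|\partial_rF|\ge c$ on the relevant compact range. Also $|\omega_k-\omega_{k+1}|\le C/N$. Hence $|f_k-f_{k+1}|\ge c|v_k|-C/N$, and
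\begin{equation}\label{osc}
\sum_k(f_k-f_{k+1})^2\ge cN .
\end{equation}

\textit{Step 4: the cut mixes neighbouring modes.}
Let $\Pi$ project on the sites of $A$, and $R$ on the modes in $I$. Suppose first that $\ell\le M_1$, and put $n=\lfloor M_1/\ell\rfloor\ge cN/\ell$. For $1\le|k-k'|\le n$, the distance $\Delta=|p_k-p_{k'}|$ satisfies $\ell\Delta\le\pi-c$ by Eq.~(\ref{gap}). Therefore
\[
\sum_{j\le\ell}\sin(p_kj)\sin(p_{k'}j)=\frac{\sin\ell\Delta}{2\Delta}+O(1)\ge c\,\ell .
\]
With Eq.~(\ref{norm}) this gives $|u_k^T\Pi u_{k'}|\ge c\ell/N$.

For each $k$, at least $cn$ indices $k'$ lie within distance $n$ of both $k$ and $k+1$. Summing
\[
(f_k-f_{k+1})^2\le2(f_k-f_{k'})^2+2(f_{k+1}-f_{k'})^2
\]
over these $k'$ and over $k$, and using Eq.~(\ref{osc}), we get $\sum_{|k-k'|\le n}(f_k-f_{k'})^2\ge cnN$. Consequently
\begin{equation}\label{key}
\|R[G_\infty,\Pi]R\|_2^2=\sum_{k,k'}(f_k-f_{k'})^2(u_k^T\Pi u_{k'})^2\ge c\,\frac{\ell^2}{N^2}\,nN\ge c\,\ell_* .
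\end{equation}
The final bound also holds for a cut in the right lead, by reflection.

Now $2\|G_{AB}\|_2^2=\|[G,\Pi]\|_2^2$, so Lemma~\ref{lem} proves (i) for cuts in a lead. Moving the cut by one site changes $\|G_{AB}\|_2^2$ by at most one, because $0\le G\le1$. This covers cuts inside the defect.

\medskip
\noindent\textit{Proof of (ii).}
Either $F$ does not depend on $r$, or $q_k^2=1$ for all $k$. In both cases $G_\infty=\phi(h)$ with $\phi=F(\cdot,1)$. The function $\phi$ is identically zero or lies strictly between $0$ and $1/2$, so $\tilde\phi=\sqrt{\phi(1-\phi)}$ is smooth too. Apply Eq.~(\ref{smooth}) with $h'$ obtained by deleting the bond at the cut. The $AB$ blocks of $\phi(h)$ and $\tilde\phi(h)$ then have bounded trace norm.

Purify $\rho_\infty$ by the Gaussian state with correlation matrix
\[
\begin{pmatrix}\phi(h)&\tilde\phi(h)\\ \tilde\phi(h)&1-\phi(h)\end{pmatrix}
\]
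on a doubled chain ordered as $A',A,B,B'$. The singular values $s_m$ of the block joining $A'A$ to $BB'$ have bounded sum. The R\'enyi-$\frac12$ entanglement entropy of this pure state is $\sum\ln(1+2s_m)\le C$. It equals $E_{LN}$ and bounds $E_C$ from above. Discarding $A'$ and $B'$ increases neither measure. \hfill$\square$

\subsection{Two spins with identical leads}

For one family of chains the density of entanglement can be computed. Let $N=2M$, and let the chain be mirror symmetric except that $\Delta\epsilon=\epsilon_M-\epsilon_{M+1}\ne0$. The leads need not be uniform. With $K=K_M$, put $\kappa=\sqrt{K^2+(\Delta\epsilon)^2/4}$ and $\tan\theta=2K/\Delta\epsilon$, $0<\theta<\pi$.

Let $h_0$ be the matrix of the left half with $\epsilon_M$ replaced by $(\epsilon_M+\epsilon_{M+1})/2$, and let $\Omega_m$ be its eigenvalues. Number the right half from the right end. A rotation $U$ by the angle $\theta/2$, which mixes each site with its mirror image, splits $h$ into $h_\pm=h_0\pm\kappa|M\rangle\langle M|$. This is the isospectral deformation of a mirror-symmetric matrix studied in Ref.~\cite{gtvz}. The modes of $h_+$ have $q^2=\tan^2(\theta/2)$, and those of $h_-$ have $q^2=\cot^2(\theta/2)$. Hence
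\begin{equation}\label{GU}
G_\infty=U\big[F_+(h_+)\oplus F_-(h_-)\big]U^T,\qquad F_+=F\big(\cdot,\tan^2\tfrac\theta2\big),\quad F_-=F\big(\cdot,\cot^2\tfrac\theta2\big).
\end{equation}
The functions $F_\pm$ are the ratios $X^-/X$ and $Y^-/Y$ of Ref.~\cite{sp}, regarded as functions of frequency. Define
\[
\zeta=\tfrac12\sin\theta\,(F_+-F_-),\qquad p_{00}=(1-F_+)(1-F_-),\qquad p_{11}=F_+F_-,\qquad\chi=p_{00}+p_{11}.
\]
For $T_1\ne T_2$, Eq.~(\ref{dF}) shows that $\zeta$ has a fixed sign and that $\zeta_0=\min_{[\omega_-,\omega_+]}|\zeta|>0$.

\begin{theorem}\label{leads}
Let $T_1\ne T_2$. The steady state has the following properties, uniformly in $M$.

(a) Between the two halves,
\[
E_{LN}=\sum_{m=1}^Me(\Omega_m)+O(1),\qquad e=\ln\Big(1-\chi+\sqrt{\chi^2+4\zeta^2}\Big)>0 .
\]

(b) Between the first $\ell$ and the last $\ell$ spins, $E\ge2\zeta_0^2\,\ell-C$ for every $\ell\le M$.

(c) Suppose that the leads are uniform and that $\zeta^2>p_{00}p_{11}$ at some frequency inside their band. Then at least $cM-C$ Bell pairs per copy can be distilled between the halves by local operations and classical communication.
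\end{theorem}

\noindent\textit{Proof.}
Let $G^0$ be the matrix~(\ref{GU}) with $h_\pm$ replaced by $h_0$. By Eq.~(\ref{smooth}), $\|G_\infty-G^0\|_1\le C$. In the eigenbasis of $h_0$ in each half, $G^0$ is a direct sum of $2\times2$ blocks with eigenvalues $F_\pm(\Omega_m)$ and off-diagonal entry $\zeta(\Omega_m)$. The two-mode state of such a block has occupation probabilities $p_{00},p_{11},p_{01},p_{10}$, with $p_{01}+p_{10}=1-\chi$.

(a) Expand $\rho_\infty$ in Majorana monomials and multiply every Majorana operator of $B$ by $i$. Call the result $O$, and let $P_B$ be the parity of $B$. By Ref.~\cite{ez}, $\rho_\infty^{T_B}$ is unitarily equivalent to
\[
L=\tfrac{1-i}2\,O+\tfrac{1+i}2\,P_BOP_B,
\]
and $O$ is the Gaussian operator with correlation matrix
\[
\tilde G=\begin{pmatrix}G_{AA}&iG_{AB}\\ iG_{BA}&1-G_{BB}\end{pmatrix}.
\]
Thus $\|L\|_1\le\sqrt2\|O\|_1$, as in Ref.~\cite{eez}. Conversely, $O=\frac{1+i}2L+\frac{1-i}2P_BLP_B$. So $E_{LN}$ differs from $\ln\|O\|_1$ by at most $\ln\sqrt2$.

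The operator $O$ is $\det(1-\tilde G)$ times the second quantization of $Y=(1-\tilde G)^{-1}-1$. Therefore
\[
\ln\|O\|_1=\ln|\det(1-\tilde G)|+\tr\ln(1+|Y|).
\]
At least one temperature is positive, so $c\le G\le1/2$ on the segment from $G_\infty$ to $G^0$. The Hermitian part of $1-\tilde G$ is then at least $c$, and $\|(1-\tilde G)^{-1}\|\le C$. Both terms are therefore Lipschitz in $G$ in trace norm; for the second we use Mirsky's inequality for singular values. So we may replace $G_\infty$ by $G^0$ at a cost $O(1)$.

The expression is invariant under changes of basis in each half and is additive over the blocks. For one block,
\[
O=p_{01}\oplus p_{10}\oplus\begin{pmatrix}p_{11}&i\zeta\\ i\zeta&p_{00}\end{pmatrix},\qquad\|O\|_1=1-\chi+\sqrt{\chi^2+4\zeta^2}.
\]

(b) For the end blocks, $\tr\,G^0_{AB}=\sum_{j\le\ell}\zeta(h_0)_{jj}$. Hence $|\tr\,(G_\infty)_{AB}|\ge\zeta_0\ell-C$. Now use $\|G_{AB}\|_2^2\ge|\tr\,G_{AB}|^2/\ell$ and Lemma~\ref{lem}.

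(c) Fix a small interval around the given frequency. The matrix $h_0$ is a rank-one perturbation of a uniform chain, so by interlacing the interval contains at least $cM-C$ of the $\Omega_m$. Group them in disjoint pairs, so that each group has two modes in each half. Since $\|G_\infty-G^0\|_1\le C$, all but a bounded number of groups are as close as we like to two copies of the two-mode state at the given frequency.

Each side measures the parity of its two modes, and the group is kept if both results are odd. This leaves two qubits. For the ideal state the success probability is $2(p_{01}p_{10}+p_{00}p_{11})>0$, and the fidelity with a Bell state is
\[
\frac{p_{01}p_{10}+\zeta^2}{2(p_{01}p_{10}+p_{00}p_{11})}>\frac12 .
\]
Two-qubit states with fidelity above a fixed number larger than $1/2$ are distillable at a fixed positive rate~\cite{bdsw}. Even operators of different groups commute, so the groups are separate subsystems and their rates add. \hfill$\square$

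\section{Exact solution in the Post-Markovian case}

We use the equation of Shabani and Lidar~\cite{sl} with the full generator~(\ref{me}),
\[
\frac{d\rho}{dt}=\mathcal L\int_0^tdt'\,k(t')e^{t'\mathcal L}\rho(t-t').
\]
Its solution is $\rho(t)=\xi(\mathcal L,t)\rho(0)$, where $\xi(\lambda,t)$ has the Laplace transform $[s-\lambda\tilde k(s-\lambda)]^{-1}$ and $\tilde k$ is the transform of $k$. In particular, Eq.~(\ref{sol}) holds with $\xi(\lambda_Q,t)$ in place of $e^{\lambda_Qt}$.

For the kernel $k(t)=\gamma_0e^{-\gamma_0t}$ of Ref.~\cite{sp}, the transform equals
\[
\frac1{s+\gamma_0}+\frac{\gamma_0}{(s+\gamma_0)(s-\lambda)} .
\]
Hence
\begin{equation}\label{mix}
\rho(t)=e^{-\gamma_0t}\rho(0)+\int_0^tdt'\,\gamma_0e^{-\gamma_0t'}e^{(t-t')\mathcal L}\rho(0).
\end{equation}
This is the Markovian evolution started after a random delay, in agreement with the classical-environment picture of Ref.~\cite{budini}. The state is in general not Gaussian, but Lemma~\ref{lem} still applies. The Markovian case is $\gamma_0=\infty$.

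\begin{theorem}\label{dyn}
Under the hypotheses of Theorem~\ref{main}(i), there are $c,C,t_0>0$, independent of $\gamma_0\in(0,\infty]$, such that for every initial state and every cut
\[
E\big(\rho(t)\big)\ge c\,\ell_*-C\qquad\text{for all }t\ge t_0\,(N+1/\gamma_0).
\]
\end{theorem}

\noindent\textit{Proof.}
By Eq.~(\ref{norm}), the modes in $I$ have $\Gamma_k\ge c/N$. In the Markovian case Eq.~(\ref{Gt}) gives $\|R(G(t)-G_\infty)\|\le e^{-ct/N}$. Splitting the integral in Eq.~(\ref{mix}) at $t'=t/2$, we obtain in general
\[
\|R(G(t)-G_\infty)\|\le\varepsilon:=e^{-\gamma_0t/2}+e^{-ct/(2N)} .
\]
One of $\Pi$ and $1-\Pi$ has rank $\ell_*$, so
\[
\|R[G(t)-G_\infty,\Pi]R\|_2\le2\varepsilon\sqrt{\ell_*}.
\]
For $t_0$ large, Eq.~(\ref{key}) therefore holds for $G(t)$ with a smaller constant. We conclude as in Step 4. \hfill$\square$

\medskip
For $E_C$ the order of this waiting time cannot be improved. Start with all spins down. Since $\sum_k\Gamma_k^\uparrow\le C$, the mean number of excitations is at most $Ct$. By Eq.~(\ref{mix}) it is also at most $N\gamma_0t$. If $t=o(N)$ or $t=o(1/\gamma_0)$, the entropy of a half chain is therefore $o(N)$, and this entropy bounds $E_C$.

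\section{Results and Discussion}

Theorem~\ref{main} identifies two conditions that are together necessary and sufficient for a volume law: unequal temperatures and broken mirror symmetry. The mechanism is visible in Eq.~(\ref{q}). In an asymmetric chain, neighbouring standing waves couple to the hot and cold baths in different proportions, so their occupations differ by a finite amount however long the chain is. A single impurity of any strength illustrates how sharp the alternative is. At the exact centre it gives an area law, and one site away from the centre it gives a volume law. The steady state depends on the bath couplings only through $\gamma_1/\gamma_2$, so the entanglement persists when the heat current is made arbitrarily small.

Theorem~\ref{leads} describes the long chain, to leading order, as one copy of the two-spin steady state for each mode of a lead. The function $e$ has the same form as the integrand found in Ref.~\cite{fg2} for the fermionic negativity, with $F_\pm$ replacing the reservoir distributions and $\cos^2(\theta/2)$ the transmission probability. Put $T_M=(T_1+T_2)/2$ and $\Delta T=T_1-T_2$. For $\gamma_1=\gamma_2$ and $\omega,|\Delta T|\ll T_M$,
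\[
e(\omega)\simeq\Big(\frac{\omega\,\Delta T\,\sin2\theta}{8T_M^2}\Big)^2 .
\]
The negativity per mode thus decays as a power of the temperature and has no sudden death, although each two-spin state is separable in this regime. By part (b), end blocks of a size independent of $N$ are entangled at any distance. No Gibbs state of a finite-range chain has this property~\cite{scalet}.

The hypothesis of part (c) says that the two-spin concurrence of Ref.~\cite{sp}, which is $2\max(0,|\zeta|-\sqrt{p_{00}p_{11}})$ when both transition frequencies equal $\omega$, is positive. It holds, for example, if $T_1>T_2=0$, $|\Delta\epsilon|>K$ and $\gamma_1/\gamma_2$ is small, because $|\zeta|/\sqrt{p_{00}p_{11}}\to|\Delta\epsilon|/K$ as $\gamma_1/\gamma_2\to0$. Outside the range of part (c) we make no claim about distillability. All statements concern the weak-coupling master equation and its Post-Markovian version; corrections at finite coupling to the baths are not treated.

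In summary, the nonequilibrium entanglement known for two spins grows into a volume law in a long chain with an asymmetric defect. This happens at every pair of distinct temperatures, and exponential memory only delays it.

\end{document}
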